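\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\tr}{\mathsf{Tr}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Repairing Multiple Erasures of Reed-Solomon Codes:\\ All Parameters and the Role of Subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One erasure of a Reed-Solomon code over $\F_{q^\ell}$ with length $n$ and redundancy $r\geq q^m$ can be repaired with $(n-1)(\ell-m)$ subsymbols of $\fq$. We show that this bandwidth per erasure is achievable for all $q,\ell,m$ and any $h\leq r$ erasures, in one round of collaboration when $h=2$. We then show that, when $\ell$ has a suitable divisor, redundancy $(1+o(1))q^m$ allows all $h$ erasures to be repaired together with only $\ell-m$ subsymbols from each helper. This is asymptotically optimal for full-length codes. Finally, we prove that a condition on the divisors is necessary. If every proper divisor of $\ell$ is less than $\ell-m$, the redundancy that a full-length code needs for such a linear repair is $(1-O(1/q))hq^m$. This holds for $h=2$ when $q\geq4$, and for every $h$ when $q$ is large.
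\end{abstract}

\section{Introduction}

When nodes of a distributed storage system fail, replacement nodes (RNs) rebuild the lost symbols from data sent by the surviving nodes, called helpers. The amount of data transferred is the \emph{repair bandwidth}~\cite{Dimakis}. Reed-Solomon codes can meet the cut-set bound on this quantity over very large fields~\cite{TYB}. We are concerned with the usual situation, in which the field size is comparable to the length.

Consider a Reed-Solomon code over $\F_{q^\ell}$ of length $n$ and redundancy $r\geq q^m$, and put $b=\ell-m$. The schemes of Guruswami and Wootters~\cite{GW} and of Dau and Milenkovic~\cite{DM} repair one erasure with $b$ subsymbols of $\fq$ from each helper. This is optimal when $n=q^\ell$ and $r=q^m$.

Less is known about $h\geq2$ erasures. For $b=1$, distributed schemes with bandwidth $(n-1)b$ per erasure were found for two and three erasures in~\cite{DDKM,ZZ}. Dau, Xinh, Kiah, Luong and Milenkovic~\cite{DXKLM} attained this bandwidth for two erasures in three families of parameters $(q,\ell,m)$, and asked for schemes that handle two or more erasures for all parameters. Xu \emph{et al.}~\cite{XZWZ} covered several more cases of two erasures, with one round of collaboration. In the centralized model, Mardia, Bartan and Wootters~\cite{MBW} download about $b+\log_q(2h)$ subsymbols per helper, and the method of Kiah \emph{et al.}~\cite{KKKLW} gives $b+\lceil\log_qh\rceil$. The lack of a matching lower bound is pointed out in~\cite{MBW,KKKLW}, and~\cite{ZZ} asks for a bound in the distributed model.

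Our first result answers the question of~\cite{DXKLM}. For all parameters, two erasures can be repaired in one round with $b$ subsymbols on every link. Any $h\leq r$ erasures can be repaired with an average of at most $(n-1)b$ subsymbols per erasure (Theorem~\ref{thm:all}).

The next question is whether all the erasures \emph{together} can be repaired for the price of one. Let $r_h$ be the least redundancy with which the full-length code can linearly repair any $h$ erasures while each helper sends at most $b$ subsymbols in total. The results above give $q^m\leq r_h\leq hq^m$ for $h<q^b$. We show that both ends of this interval occur, depending on the divisors of $\ell$. For two erasures,
\begin{equation}\label{eq:easy}
r_2\leq\big(1+n^{-1/4}\big)\,q^m
\end{equation}
if $\ell$ has a divisor in $[b,\ell/3]$ (Theorem~\ref{thm:two}). In contrast,
\begin{equation}\label{eq:hard}
r_2\geq \frac{2q^m}{1+3/(2q)}
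\end{equation}
if $q\geq4$ and every proper divisor of $\ell$ is less than $b$ (Corollary~\ref{cor:lower}). For odd $\ell$, one of the two conditions on the divisors always holds.

Both bounds extend to more erasures. For large $q$, \eqref{eq:hard} holds with $r_h$ and $hq^m$ in place of $r_2$ and $2q^m$, so the construction of~\cite{KKKLW} is then asymptotically optimal. On the other side, at any fixed rate below $1-1/q$, a full-length code can repair any $n^{c/\ln\ln n}$ erasures with \emph{one} subsymbol per helper (Corollary~\ref{cor:rate}). Earlier schemes need order $\log n/\log\log n$ subsymbols per helper for this many erasures. For $q=2$ and $m=\ell-1$, we reach the asymptotically optimal total bandwidth with no extra redundancy, for suitable $\ell$ (Theorem~\ref{thm:binary}).

Section~\ref{sec:pre} sets up the repair framework, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:all} gives the schemes for all parameters, and Section~\ref{sec:one} those whose total cost is that of one erasure. Section~\ref{sec:con} lists what remains open.

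\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and Notation}
Throughout, $\F=\F_{q^\ell}$, $1\leq m<\ell$, $b=\ell-m$, and $\tr$ is the trace from $\F$ to $\fq$. Elements of $\fq$ are \emph{subsymbols}. A Reed-Solomon code has an evaluation set $A\subseteq\F$ of size $n$ and redundancy $r<n$. It is \emph{full length} if $A=\F$. After scaling the coordinates, its codewords are the vectors $(c_\alpha)_{\alpha\in A}$ with
\[
\sum_{\alpha\in A}g(\alpha)c_\alpha=0\quad\text{for all }g\in\F[x],\ \deg g<r.
\]
Such polynomials $g$ are \emph{check polynomials}. An invertible affine substitution in $x$ only relabels the nodes. The erased set is $I=\{\alpha_1,\dots,\alpha_h\}$, and $\Pi(x)=\prod_{i}(x-\alpha_i)$.

\subsection{Trace Repair Framework}
All schemes are $\fq$-linear, and a helper's messages depend only on its own symbol. In a \emph{centralized} scheme, one party receives all the messages. In a \emph{distributed} scheme, each erased symbol has its own RN, and traffic between the RNs is also counted.

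Pooling the messages turns a distributed scheme into a centralized one, so our lower bounds apply to both. Conversely, a centralized scheme of bandwidth $B$ gives a distributed scheme of total bandwidth $B+(h-1)\ell$: one RN repairs everything and forwards the results. If a balanced load is preferred, the RNs can split the download and exchange partial sums. Each then receives at most $\lceil B/h\rceil+(h-1)\ell$ subsymbols.

A \emph{repair space} for $I$ is an $\fq$-space $V$ of check polynomials that evaluation on $I$ maps bijectively onto $\F^I$. Write $V(\alpha)=\{g(\alpha):g\in V\}$.

\begin{lemma}[\cite{GW,MBW,KKKLW}]\label{lem:frame}
There is a centralized scheme for $I$ in which each helper $\alpha$ sends at most $b_\alpha$ subsymbols if and only if some repair space satisfies $\dim_{\fq}V(\alpha)\leq b_\alpha$ for all $\alpha\in A\setminus I$.
\end{lemma}
\begin{proof}
Given $V$, helper $\alpha$ sends $\tr(wc_\alpha)$ for $w$ in a basis of $V(\alpha)$. These determine $\tr(\sum_ig(\alpha_i)c_{\alpha_i})$ for all $g\in V$, and hence the erased symbols.

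Conversely, in any scheme each functional $\tr(\sum_i\beta_ic_{\alpha_i})$ equals $-\sum_{\alpha\notin I}\tr(w_\alpha c_\alpha)$, with $w_\alpha$ in a fixed space of dimension at most $b_\alpha$. Since the code is $\F$-linear, the $\beta_i$ and $w_\alpha$ are the values of a check polynomial. Let $V$ be spanned by these polynomials as $(\beta_i)$ runs over an $\fq$-basis of $\F^I$.
\end{proof}

For a full-length code, every scheme has bandwidth
\begin{equation}\label{eq:GW}
B\geq(n-1)\log_q(n/r),
\end{equation}
since this is already needed for one erasure~\cite{GW},~\cite[Prop.~1]{DXKLM}.

\subsection{Subspace Polynomials}
For an $s$-dimensional $\fq$-subspace $W$ of $\F$, let $L_W(x)=\prod_{w\in W}(x-w)$. This polynomial has the form $\sum_{j=0}^sa_jx^{q^j}$ with $a_0\neq0$, and defines an $\fq$-linear map with kernel $W$. If $w\notin W$, then
\begin{equation}\label{eq:recL}
L_{W+\fq w}=L_W^q-L_W(w)^{q-1}L_W .
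\end{equation}
We also use Moore's criterion: elements $w_1,\dots,w_s$ of a field containing $\fq$ are independent over $\fq$ if and only if $\det(w_i^{q^{j-1}})\neq0$. See~\cite[Ch.~3]{LN} for these facts.

The next scheme has the parameters obtained in~\cite{KKKLW} for a weighted sum of erased symbols.

\begin{lemma}\label{lem:base}
If $hq^s\leq r$, then any $h$ erasures can be repaired centrally with $\ell-s$ subsymbols from each of $n-h-(r-hq^s)$ helpers.
\end{lemma}
\begin{proof}
Let $\dim W=s$, and let $J(x)$ be the monic polynomial whose roots are $r-hq^s$ chosen helpers. Take the polynomials $g=J\,\Pi^{q^s}L_W(\varphi/\Pi)$ with $\deg\varphi<h$. They have degree less than $r$, and $g(\alpha_i)=J(\alpha_i)\varphi(\alpha_i)^{q^s}$, so they form a repair space. At a helper $\alpha$, their values lie in $J(\alpha)\Pi(\alpha)^{q^s}\im(L_W)$.
\end{proof}

\section{A Lower Bound for Multiple Erasures}\label{sec:lower}

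The bound \eqref{eq:GW} comes from counting roots of check polynomials, and it does not grow with $h$. To go further, we compare the Frobenius images of a repair space with its derivatives. This idea comes from the St\"ohr-Voloch method for counting points on curves~\cite{SV}.

\begin{theorem}\label{thm:lower}
Suppose that every proper divisor of $\ell$, including $1$, is less than $b$. Suppose also that either
\begin{itemize}
\item[(i)] $h=2$ and $q\geq4$, or
\item[(ii)] $h\geq2$ and $q\geq4h^2\ell$.
\end{itemize}
Then, in any linear scheme for $h$ erasures of a Reed-Solomon code over $\F$ with redundancy $r$, at most
\[
(r-1)(h+q+q^2+\dots+q^b)/h
\]
helpers send $b$ or fewer subsymbols.
\end{theorem}

\subsection{Heights and Derivatives}
Let $\cE$ be an $\F(x)$-subspace of $\F(x)^N$, and let $e_1,\dots,e_j$ be a basis of the module $\cE\cap\F[x]^N$. The coordinates of $e_1\wedge\dots\wedge e_j$ are coprime polynomials. Their largest degree is the \emph{height} $H(\cE)\geq0$. Equivalently, $\cE$ defines a subbundle of degree $-H(\cE)$ of the trivial bundle on the projective line. The \emph{fiber} $\cE(\alpha)\subseteq\F^N$ is the $j$-dimensional span of the $e_i(\alpha)$.

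For a power $P$ of $q$, let $v^{(P)}$ be the coordinatewise $P$-th power of $v$. Let $\cE^{(P)}$ be the span of the $v^{(P)}$ with $v\in\cE$. We call such a space a \emph{$P$-twist}. Twisting preserves dimensions and sums, so it preserves and reflects inclusions. Moreover,
\[
H(\cE^{(P)})=P\,H(\cE),\qquad \cE^{(P)}(\alpha)=\cE(\alpha)^{(P)}.
\]

Let $\partial_i$ be the $i$-th Hasse derivative, so that $\partial_ix^j=\binom jix^{j-i}$. Let $\cE^{[i]}$ be the span of all $\partial_jv$ with $v\in\cE$ and $j\leq i$. By the Leibniz rule, it suffices to take $v$ in a spanning set. For $0<i<P$, the operator $\partial_i$ kills $P$-th powers.

\begin{lemma}\label{lem:height}
The following statements hold.
\begin{itemize}
\item[(a)] Let $v\notin\cE$ be a polynomial vector with $v(\alpha)\in\cE(\alpha)$ for $z\geq0$ points $\alpha$. Then
\[
0\leq H(\cE+\langle v\rangle)\leq H(\cE)+\deg v-z.
\]
\item[(b)] $\cE^{[P-1]}$ is the smallest $P$-twist containing $\cE$. If $\cE$ is spanned by polynomial vectors $v=\sum_{j<P}x^jv_j^{(P)}$, then $\cE^{[P-1]}$ is spanned by the $v_j^{(P)}$.
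\item[(c)] For $i\geq1$, $\partial_i$ induces an $\F(x)$-linear surjection $\cE\to\cE^{[i]}/\cE^{[i-1]}$. Its kernel $\cK$ satisfies
\[
H(\cE^{[i]})-H(\cE^{[i-1]})\leq H(\cE)-H(\cK),
\]
with strict inequality if $\cK\neq\cE$.
\item[(d)] Let $\cA^{(q)}$ be a hyperplane of $\cE$. Put $\epsilon=qH(\cA)-H(\cE)$ and $\sigma=\dim\cE^{[q-1]}-\dim\cA$. Then $\sigma\epsilon\leq qH(\cA)$, with strict inequality if $\sigma\geq2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The nonzero vector $e_1\wedge\dots\wedge e_j\wedge v$ vanishes at the $z$ points, so its coordinates have a common factor of degree $z$.

(b) For $i<P$ we have $\partial_iv=\sum_j\binom jix^{j-i}v_j^{(P)}$. This system is unitriangular, so the two spans agree. Also, every $P$-twist is closed under these $\partial_i$.

(c) Linearity follows from the Leibniz rule. The $i$-th Hasse derivative in another local coordinate $y$ is $(dx/dy)^i\partial_i$ plus terms of lower order. Thus we obtain a generically bijective map of bundles
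\[
\cE/\cK\to(\cE^{[i]}/\cE^{[i-1]})\otimes\Omega^{\otimes i},
\]
where the canonical bundle $\Omega$ has degree $-2$. If both sides have rank $j$, taking determinants gives
\[
H(\cK)-H(\cE)\leq H(\cE^{[i-1]})-H(\cE^{[i]})-2ij.
\]

(d) For $0<i<q$, the kernel in (c) contains $\cA^{(q)}$. So whenever $\cE^{[i]}\neq\cE^{[i-1]}$, the dimension rises by one and the height falls by more than $\epsilon$. This happens $\sigma-1$ times, starting from height $qH(\cA)-\epsilon$, and heights are nonnegative.
\end{proof}

\subsection{Proof of the Bound}
Suppose that Theorem~\ref{thm:lower} fails. Put $\rho=r-1$ and $N=h\ell$. By Lemma~\ref{lem:frame}, there are a repair space $V$ and a set $S$ of $a$ helpers such that $\dim V(\alpha)\leq b$ on $S$ and
\begin{equation}\label{eq:contra}
h(a-\rho)>\rho(q+q^2+\dots+q^b).
\end{equation}
Let $g\in\F[x]^N$ be a vector whose entries form an $\fq$-basis of $V$. Define
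\[
C_j=g^{(q^j)},\qquad \cE_j=\langle C_0,\dots,C_{j-1}\rangle .
\]
By Moore's criterion, $\dim\cE_j=j$ for $j\leq N$.

For $\alpha\in S$, write $g(\alpha)=\sum_iw_ip_i$, where the $w_i$ form a basis of $V(\alpha)$ and the $p_i\in\fq^N$ are independent. Let $U_\alpha$ be the $\F$-span of the $p_i$. Then $U_\alpha^{(q)}=U_\alpha$, and any $\dim U_\alpha\leq b$ consecutive vectors $C_j(\alpha)$ form a basis of $U_\alpha$. In particular, if the fiber of a space at $\alpha$ contains $U_\alpha$, the same is true before or after any twist.

\begin{lemma}\label{lem:setup}
In this setting, the following statements hold.
\begin{itemize}
\item[(a)] For $\alpha\in S$ and $1\leq t<\ell$, the values at $\alpha$ of $C_0,\dots,C_{b-2}$ and $C_t,\dots,C_{t+b-2}$ together span $U_\alpha$.
\item[(b)] $qH(\cE_j)-H(\cE_{j+1})\geq a-\rho$ for $b\leq j<N$.
\item[(c)] $\dim\cE_{b+1}^{[q-1]}\leq b+h-1$.
\item[(d)] The only $q^\ell$-twist containing $\cE_b$ is $\F(x)^N$.
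\end{itemize}
\end{lemma}
\begin{proof}
(a) Otherwise, the first $b-1$ values span a hyperplane $X$ of $U_\alpha$ with $C_{b-1}(\alpha)\notin X$ and $X^{(q^t)}=X$. Since also $X^{(q^\ell)}=X$, we have $X^{(q^u)}=X$ for $u=\gcd(t,\ell)$. By hypothesis $u\leq b-1$. Hence $C_{b-1}(\alpha)=C_{b-1-u}(\alpha)^{(q^u)}\in X$, a contradiction.

(b) We have $\cE_{j+1}=\cE_j^{(q)}+\langle g\rangle$, and $g(\alpha)\in U_\alpha\subseteq\cE_j^{(q)}(\alpha)$ on $S$. Apply Lemma~\ref{lem:height}(a).

(c) Apply Lemma~\ref{lem:height}(d) to $\cE_b^{(q)}\subset\cE_{b+1}$. By (b) and \eqref{eq:contra},
\[
\sigma(a-\rho)\leq qH(\cE_b)\leq\rho(q+\dots+q^b)<h(a-\rho).
\]

(d) Since $q\geq h$, \eqref{eq:contra} gives $\rho q^{b-1}<a\leq q^\ell$. So $C_0,\dots,C_{b-1}$ have degree less than $q^\ell$. By Lemma~\ref{lem:height}(b), the twist contains all their coefficient vectors, and hence $\sum_{\alpha\in S}U_\alpha$. This sum is spanned by vectors in $\fq^N$. If it were a proper subspace, some nonzero member of $V$ would vanish on $S$. That is impossible because $a>\rho$.
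\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, case (i)]
We show by induction that $\cE_{b+t}$ is a $q^t$-twist for $0\leq t\leq\ell$. Since $b+\ell<N$, the case $t=\ell$ contradicts Lemma~\ref{lem:setup}(d). The case $t=0$ is trivial, and $t=1$ follows from Lemma~\ref{lem:setup}(c).

We first claim that
\begin{equation}\label{eq:gprime}
g'\in\cE_{b+1}\setminus\cE_b .
\end{equation}
The derivative $g'$ lies in $\cE_{b+1}$ because that space is a $q$-twist. The nonzero vector $C_0\wedge\dots\wedge C_b$ vanishes on $S$, and has degree less than $2a$ by \eqref{eq:contra}. So its derivative $g'\wedge C_1\wedge\dots\wedge C_b$ is nonzero at some $\alpha\in S$. At this point $\cE_b(\alpha)=U_\alpha$ and $g'(\alpha)\notin U_\alpha$, which proves \eqref{eq:gprime}.

Now let $1\leq t<\ell$, and suppose that
\[
\cE_{b+t-1}=\cN^{(q^{t-1})},\qquad \cE_{b+t}=\cM^{(q^t)}.
\]
The following relations are checked by twisting both sides by $q^t$:
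\[
\cE_b\subseteq\cN\subset\cM,\quad \cM^{(q)}=\cN+\langle C_b\rangle,\quad C_b\notin\cM .
\]
As $\cM^{(q)}$ is closed under differentiation, \eqref{eq:gprime} gives $\cN^{[1]}=\cM^{(q)}$ and $g'\notin\cM$. Therefore $\cK=\{v\in\cN:v'\in\cN\}$ is a hyperplane of $\cN$. It contains $C_1,\dots,C_{b-1}$. Put
\[
D_j=H(\cE_{b+j}),\qquad e=q^{t-1}\big(H(\cN)-H(\cK)\big).
\]

\textbf{Claim.} $e\leq\rho q^{b-2}$.

If $C_i\notin\cK^{(q^{t-1})}$ for some $i\leq b-2$, this follows from Lemma~\ref{lem:height}(a). Otherwise $\cK^{(q^{t-1})}$ contains all the vectors of Lemma~\ref{lem:setup}(a), so $\cK(\alpha)\supseteq U_\alpha$ on $S$. Being a hyperplane of $\cE_{b+t-1}$, it misses some $C_i$ with $i\leq t-1$. For $j=t-1-i$ we get $\cN^{(q^j)}=\cK^{(q^j)}+\langle g\rangle$. Lemma~\ref{lem:height}(a) then gives $q^j(H(\cN)-H(\cK))\leq\rho-a<0$. This proves the claim.

Lemma~\ref{lem:height}(c), applied to $\cN$, gives
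\begin{equation}\label{eq:D1}
D_t\leq D_{t-1}+e.
\end{equation}
The space $\cK'=\{v\in\cM:v'\in\cM\}$ contains $\cK$ but not $g$. So it is either $\cK$ or a hyperplane of $\cM$.

Suppose that $\cK'=\cK$. Lemma~\ref{lem:height}(c), applied to $\cM$, gives $H(\cK)\leq2H(\cM)$. That is, $q(D_{t-1}-e)\leq2D_t$. Together with \eqref{eq:D1}, this yields $(q-2)D_t\leq2qe$. By Lemma~\ref{lem:setup}(b) and the claim,
\[
a-\rho\leq qD_{t-1}-D_t\leq D_t+qe\leq\frac{q^2e}{q-2}\leq\frac{\rho q^b}{2},
\]
contrary to \eqref{eq:contra}.

Hence $\cK'$ is a hyperplane, and $\cM^{[1]}=\cM+\langle C_b\rangle$. This space has height at most $2H(\cM)$ by Lemma~\ref{lem:height}(c), and contains $\cM^{(q)}$ as a hyperplane. In Lemma~\ref{lem:height}(d) we therefore have $\epsilon\geq(q-2)H(\cM)\geq qH(\cM)/2$, which forces $\sigma=1$. So $\cM^{[1]}$ is a $q$-twist, and $\cE_{b+t+1}=(\cM^{[1]})^{(q^t)}$ is a $q^{t+1}$-twist.
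\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, case (ii)]
Put $\Delta=\rho q^{b-1}$. By \eqref{eq:contra}, $a>4N\Delta$. Let $\cM_t$ and $\cL_t$ be the smallest spaces with
\[
\cE_b\subseteq\cM_t^{(q^t)},\qquad\cE_{b-1}\subseteq\cL_t^{(q^t)}.
\]
They exist by Lemma~\ref{lem:height}(b). Minimality gives $\cL_t\subseteq\cM_t$ and $\cM_t^{[q-1]}=\cM_{t+1}^{(q)}$. By the same lemma, the spaces $\cM_t$, $\cM_t^{[i]}$ and $\cL_{t-1}$ are spanned by polynomial vectors of degree at most $\Delta/q^t$. Their heights are thus at most $N\Delta/q^t$.

We use the following test.
\begin{itemize}
\item[$(\ast)$] If $\cY(\alpha)\supseteq U_\alpha$ on $S$ and $q^tH(\cY)\leq3N\Delta$, then $\cM_t\subseteq\cY$.
\end{itemize}
Indeed, for $j<b$ we have $C_j(\alpha)\in\cY^{(q^t)}(\alpha)$ at $a>H(\cY^{(q^t)})+\deg C_j$ points. So $C_j\in\cY^{(q^t)}$ by Lemma~\ref{lem:height}(a). Since $\cM_{t+1}(\alpha)\supseteq U_\alpha$ on $S$, the test gives $\cE_b=\cM_0\subseteq\cM_1\subseteq\cdots$.

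Fix $1\leq t<\ell$ and $0<i<q$. Let $\cK$ be the kernel of the map $\cM_t\to\cM_t^{[i]}/\cM_t^{[i-1]}$ induced by $\partial_i$. It contains $C_1,\dots,C_{b-1}$, and $H(\cK)\leq2N\Delta/q^t$ by Lemma~\ref{lem:height}(c). The space $\cY=\cK+\cL_{t-1}$ has height at most $3N\Delta/q^t$, and $\cY^{(q^{t-1})}$ contains the vectors of Lemma~\ref{lem:setup}(a). So $(\ast)$ gives $\cM_t\subseteq\cK+\cM_{t-1}$, and consequently
\[
\cM_t^{[i]}\subseteq\cM_t^{[i-1]}+\cM_{t-1}^{[i]}.
\]
Combining these inclusions for $i=1,\dots,q-1$ gives
\[
\cM_{t+1}^{(q)}\subseteq\cM_t+\cM_t^{(q)}.
\]
Both summands contain $\cM_{t-1}$. Hence
\[
\dim\cM_{t+1}-\dim\cM_t\leq\dim\cM_t-\dim\cM_{t-1}.
\]
The first increment is at most $h-1$ by Lemma~\ref{lem:setup}(c). So $\dim\cM_\ell\leq b+(h-1)\ell<N$, contrary to Lemma~\ref{lem:setup}(d).
\end{proof}

\begin{corollary}\label{cor:lower}
Under the hypotheses of Theorem~\ref{thm:lower},
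\[
\frac{hq^m}{1+3/(2q)}\leq r_h\leq hq^m .
\]
Moreover, if $n=q^\ell$ and $r=q^m$, every linear scheme for $h$ erasures has bandwidth at least
\[
(n-h)\Big(b+1-\frac1h-\frac1q-\frac1{q^2}\Big).
\]
\end{corollary}
\begin{proof}
Put $\Sigma=h+q+\dots+q^b$. Since $b\geq2$ and $2\leq h\leq q/2$, induction on $b$ gives
\[
h^2\leq\Sigma\leq q^b\Big(1+\frac1q+\frac h{q^2}\Big)\leq q^b\Big(1+\frac3{2q}\Big).
\]
If all $n-h$ helpers send at most $b$ subsymbols, then $h(n-h)\leq(r-1)\Sigma$, so $r\geq hn/\Sigma$. The upper bound on $r_h$ is Lemma~\ref{lem:base}.

Now let $r=q^m$. Let $V$ be a repair space, put $b_\alpha=\dim V(\alpha)$, and let $a$ be the number of helpers with $b_\alpha\leq b$. As $(r-1)q^b<n-h$, Theorem~\ref{thm:lower} gives
\[
(1-1/q)\,a\leq(n-h)(1/h+1/q^2).
\]
Counting the roots of the nonzero members of $V$ gives $\sum_{\alpha\notin I}(q^{N-b_\alpha}-1)\leq(q^N-1)(r-1)$. Hence
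\[
\sum_{\alpha\notin I}q^{b-b_\alpha}\leq n-q^b+1\leq n-h.
\]
Every integer $b_\alpha$ satisfies
\[
b+1-b_\alpha\leq\Big(1-\frac1q\Big)\mathbf{1}_{b_\alpha\leq b}+\frac{q^{b-b_\alpha}-1/q}{q-1}.
\]
Summing over the helpers completes the proof.
\end{proof}

In the second statement, Lemma~\ref{lem:base} achieves $(n-h)(b+1)$. So the optimal bandwidth is determined to within $1/h+O(1/q)$ subsymbols per helper.

\section{Distributed Repair for All Parameters}\label{sec:all}

\begin{theorem}\label{thm:all}
Consider any Reed-Solomon code over $\F$ with $r\geq q^m$.
\begin{itemize}
\item[(a)] Any two erasures can be repaired as follows. Each RN downloads $b$ subsymbols from each helper, and the two RNs then simultaneously send each other $b$ subsymbols.
\item[(b)] Any $h\leq r$ erasures can be repaired by a distributed scheme of total bandwidth at most $h(n-1)b$.
\end{itemize}
\end{theorem}

As in~\cite{ZZ,XZWZ}, part (a) reduces to making a certain linear map invertible. We show that this can always be done. For $\dim W=s$, define the $\fq$-linear map
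\[
\Lambda_W(y)=L_W(y)^{q^{-s}}=y+\lambda_1y^{q^{-1}}+\dots+\lambda_sy^{q^{-s}}
\]
on $\F$. It has rank $\ell-s$. If $z=\Lambda_W(w)\neq0$, then \eqref{eq:recL} gives
\begin{equation}\label{eq:recLambda}
\Lambda_{W+\fq w}(y)=\Lambda_W(y)-\big(z^{q-1}\Lambda_W(y)\big)^{1/q}.
\end{equation}

\begin{lemma}\label{lem:invert}
For every $\fq$-linear map $M:\F\to\F$ of rank at most $\ell-m$, there is an $m$-dimensional subspace $W$ such that $\id-\Lambda_WM$ is invertible.
\end{lemma}
\begin{proof}
We build $W$ one dimension at a time. Let $W=\fq z$ with $z\neq0$. If $y\neq0$ and $y=\Lambda_WMy$, then $My\neq0$ and
\[
z^{q-1}=(My-y)^q/My.
\]
The right side is unchanged when $y$ is scaled by $\fq^*$, so it takes at most $(q^\ell-q^m)/(q-1)$ values. The left side takes $(q^\ell-1)/(q-1)$ values. Hence some $z$ makes $\id-\Lambda_WM$ invertible.

Now suppose that $\dim W=s<m$ and that $\id-\Lambda_WM$ is invertible. For $z\in\im(\Lambda_W)$, let $\delta(z)$ be the determinant over $\fq$ of the map
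\[
y\mapsto y-\Lambda_WMy+(z^{q-1}\Lambda_WMy)^{1/q}.
\]
Its matrix entries are polynomials of degree at most $q-1$ in the $\ell-s$ coordinates of $z$. In a basis that extends a basis of $\ker M$, at most $\ell-m$ columns depend on $z$. So $\deg\delta<(q-1)(\ell-s)$.

As in the Chevalley-Warning theorem, a polynomial of such degree sums to zero over $\fq^{\ell-s}$. Since $\delta(0)\neq0$, there is a nonzero $z$ with $\delta(z)\neq0$. By \eqref{eq:recLambda}, this extends $W$ by one dimension.
\end{proof}

\textbf{Construction I.} Relabel so that $I=\{0,1\}$. Choose any $m$-dimensional $W_0$. By Lemma~\ref{lem:invert}, choose an $m$-dimensional $W_1$ such that $\id-\Lambda_1\Lambda_0$ is invertible, where $\Lambda_i=\Lambda_{W_i}$. Write $\Lambda_i(y)=\sum_{j=0}^m\lambda_{ij}y^{q^{-j}}$, with $\lambda_{i0}=1$. For $i\in\{0,1\}$ and $\beta\in\F$, set
\[
g_{i,\beta}(x)=\sum_{j=0}^m\lambda_{ij}\,\beta^{q^{-j}}(x-i)^{q^m-q^{m-j}}.
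\]

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(a) We have $\deg g_{i,\beta}<q^m$ and $g_{i,\beta}(i)=\beta$. For $\alpha\neq i$,
\[
g_{i,\beta}(\alpha)=(\alpha-i)^{q^m}\Lambda_i\big(\beta(\alpha-i)^{-q^m}\big).
\]
As $\beta$ varies, these values fill a space of dimension $b$. At the other erased point, the value is $\Lambda_i(\beta)$.

\textbf{Download Phase.} With $b$ traces from each helper, the two RNs learn, respectively, the linear functions
\begin{align*}
Y_0(\beta)&=\tr(\beta c_0)+\tr(\Lambda_0(\beta)c_1),\\
Y_1(\beta)&=\tr(\Lambda_1(\beta)c_0)+\tr(\beta c_1).
\end{align*}

\textbf{Collaboration Phase.} The RN for $c_1$ sends the values of $Y_1$ on a basis of $\im(\Lambda_0)$. The RN for $c_0$ then knows
\[
Y_0(\beta)-Y_1(\Lambda_0\beta)=\tr\big((\beta-\Lambda_1\Lambda_0\beta)c_0\big)
\]
for all $\beta$, which determines $c_0$. The other direction is symmetric, because $\det(\id-\Lambda_0\Lambda_1)=\det(\id-\Lambda_1\Lambda_0)$.

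(b) The case $h=1$ is Lemma~\ref{lem:base}, and $h=2$ is part (a). For $h\geq3$, it is enough to run Lemma~\ref{lem:base} at one RN and forward the results. Put $j=\lceil\log_qh\rceil$ and $s=\max\{m-j,0\}$. Each helper then sends at most $b+j$ subsymbols.

Unless $(q,b,h)=(2,1,3)$, we have $b+j\leq hb-1$. The total is then at most $(n-h)(hb-1)+(h-1)\ell$. This is at most $h(n-1)b$, since
\[
(h-1)(\ell-hb+1)\leq\frac{(m+1)^2}{4}\leq2^m\leq n-1 .
\]
In the remaining case, the total is at most $3(n-3-z)+2\ell$, where $z=r-3\cdot2^s\geq0$. We need $2\ell\leq6+3z$. This is clear for $\ell\leq3$, and for $\ell\geq4$ it follows from $z\geq2^{\ell-3}$.
\end{proof}

\section{Repairing Many Erasures for the Price of One}\label{sec:one}

In this section $u\geq b$ is a divisor of $\ell$, and
\[
Q=q^u,\qquad d=\ell/u,\qquad K=\F_Q.
\]
Let $L$ be the subspace polynomial of a $(u-b)$-dimensional $\fq$-subspace of $K$. Thus $\deg L=Q/q^b$ and $\dim L(K)=b$.

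Put $x_j=x^{Q^j}$ for $0\leq j<d$. For a multilinear polynomial $P$ in the $x_j$, let
\[
\widehat P=\sum_{j=0}^{d-1}P^{Q^j}\bmod(x^{Q^d}-x).
\]
The $j$-th term is obtained by shifting the variables cyclically by $j$ and raising the coefficients to the power $Q^j$. So $\widehat P$ is multilinear and maps $\F$ into $K$.

If the variables in each monomial of $P$ are far apart, then $\deg\widehat P$ is barely larger than the degree of the trace to $K$. Yet there are many such $P$. Control of degrees through cyclotomic cosets was used in~\cite{SW} to compute one linear function and in~\cite{KKK} to repair one erasure. Here we use it to prescribe derivatives at all the erased points at once.

\subsection{Two Erasures}

\begin{theorem}\label{thm:two}
Let $d\geq3$ and $t=\lfloor(d-1)/2\rfloor$. If $r\geq q^m(1+Q^{-t})$, then any two erasures can be repaired centrally with $b$ subsymbols from each helper.
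\end{theorem}

Since $t\geq d/4$, this implies \eqref{eq:easy}.

\textbf{Construction II.} Put $D=q^m(1+Q^{-t})-1$. For $\beta,\gamma\in\F$, let $P=\beta x_0+\gamma x_0x_t$ and $G=L(\widehat P)/x$. Set
\[
g_{\beta,\gamma}(x)=(x-\alpha_2)^D\,G\Big(\frac{x-\alpha_1}{x-\alpha_2}\Big).
\]

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $2t<d$, the largest exponent in $\widehat P$ is $Q^{d-1}+Q^{d-1-t}$, and it occurs only once. Its coefficient is a Frobenius power of $\gamma$. So $\deg G\leq D$, the coefficient of $x^D$ in $G$ is a Frobenius power of $\gamma$, and $G(0)=L'(0)\beta$.

Hence $g_{\beta,\gamma}$ is a check polynomial. Up to fixed nonzero factors, its values at $\alpha_1$ and $\alpha_2$ are $\beta$ and that power of $\gamma$. These polynomials therefore form a repair space. At each helper, their values lie in a fixed multiple of $L(K)$.
\end{proof}

\begin{example}
Take $q=2$, $\ell=8$ and $u=b=1$. The $[256,112]$ code over $\F_{256}$ repairs any two erasures with $254$ bits in total. The bounds of~\cite{MBW} and~\cite{KKKLW}, applied to the $238$ helpers they need, give $475$ and $476$ bits.
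\end{example}

\subsection{Any Number of Erasures}
For a power $Z=Q^t$ with $t\geq1$, put $y_j=x^{Z^j}$ and
\[
v(h,Z)=\min\big\{h-1,\ 2\lceil\log_Zh\rceil\lceil Z\ln\log_2(2h)\rceil\big\}.
\]

\begin{theorem}\label{thm:many}
If $r\geq q^mZ/(Z-1)$ and $Z^{2v(h,Z)+1}\leq q^\ell$, then any $h$ erasures can be repaired centrally with $b$ subsymbols from each helper.
\end{theorem}

We need an interpolation lemma. Its proof adapts the argument for additive bases in~\cite{LMP,HQ}. It uses Petridis's proof of Pl\"unnecke's inequality~\cite{Petridis}, with dimensions in place of cardinalities as in~\cite{Lecouvey}.

\begin{lemma}\label{lem:interp}
Multilinear polynomials in any $v(h,Z)$ consecutive variables $y_j$ represent every function $I\to\F$.
\end{lemma}
\begin{proof}
With $h-1$ variables, a product of linear factors, one in each variable, can vanish at any $h-1$ points of $I$ and not at the last. So it remains to treat the second term in the minimum, for $h\geq2$.

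For subspaces $X,Y\subseteq\F^I$, let $XY$ be the span of the pointwise products. If $1\in X$, put
\[
\sigma(X)=\min_{\emptyset\neq J\subseteq I}\frac{\dim X|_J}{|J|}\geq\frac1h .
\]
Let $\cB\subseteq\F^I$ be the space given by multilinear polynomials in a block of $\lceil\log_Zh\rceil$ consecutive variables, the first being $y_j$. Then $\cB^{Z-1}$ contains $1,y_j,\dots,y_j^{h-1}$, so $\cB^{Z-1}=\F^I$. Also, $\cB$ is spanned by nowhere zero functions, namely products of the $(x-\theta)^{Z^i}$ for a fixed $\theta\notin I$. We claim that
\begin{equation}\label{eq:growth}
\sigma(X\cB)\geq\sigma(X)^{1-1/Z}.
\end{equation}

Restrict all spaces to a set $J$ that attains $\sigma=\sigma(X\cB)$. Choose a nonzero subspace $Y\subseteq X$ that minimizes $\kappa=\dim Y\cB/\dim Y$. Comparing with $X$ itself gives $\kappa\leq\sigma/\sigma(X)$.

Let $\mathcal C$ be spanned by nowhere zero functions $f_1,f_2,\dots$, and let $\mathcal C_i$ be the span of the first $i$ of them. Put $Y_i=\{y\in Y:f_iy\in Y\mathcal C_{i-1}\}$. In passing from $i-1$ to $i$, the dimension of $Y\mathcal C_i$ grows by $\dim Y-\dim Y_i$. The dimension of $Y\cB\mathcal C_i$ grows by at most
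\[
\dim Y\cB-\dim Y_i\cB\leq\kappa(\dim Y-\dim Y_i).
\]
Hence $\dim Y\cB\mathcal C\leq\kappa\dim Y\mathcal C$. Taking powers of $\cB$ for $\mathcal C$ gives $\dim Y\cB^Z\leq\kappa^{Z-1}\dim Y\cB$.

Let $J'$ be the support of $Y$. Then $Y\cB^Z=\F^{J'}$. The space $Y\cB$ lies in $X\cB$ and vanishes on $J\setminus J'$, so
\[
\dim Y\cB\leq\sigma|J|-\sigma|J\setminus J'|=\sigma|J'|.
\]
Thus $1\leq\kappa^{Z-1}\sigma\leq\sigma^Z/\sigma(X)^{Z-1}$, which is \eqref{eq:growth}.

Start from the constants and apply \eqref{eq:growth} to $\lceil Z\ln\log_2(2h)\rceil$ disjoint blocks. This gives a space $X$ with $\sigma(X)>1/2$. The same number of further blocks gives $X'$ with $\sigma(X')>1/2$. Suppose that a nonzero $\nu\in\F^I$, with support $J$, is orthogonal to $XX'$. Then $X|_J$ and $X'|_J$ are orthogonal under the nondegenerate form with weights $\nu$. Their dimensions add up to more than $|J|$, which is impossible. So $XX'=\F^I$.
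\end{proof}

\textbf{Construction III.} Let $v=v(h,Z)$ and suppose that $Z^{2v+1}\leq q^\ell$. By Lemma~\ref{lem:interp}, choose multilinear polynomials $R_i$ in $y_1,\dots,y_v$ and $R_i^*$ in $y_{v+1},\dots,y_{2v}$ with $R_i(\alpha_j)=R_i^*(\alpha_j)=\delta_{ij}$. For $1\leq i\leq h$ and $\beta\in\F$, set
\[
P=\beta(y_0-\alpha_i)R_iR_i^*,\quad \mu_{i,\beta}=\widehat P,\quad g_{i,\beta}=L(\mu_{i,\beta})/\Pi .
\]

\begin{lemma}\label{lem:mu}
The polynomial $\mu=\mu_{i,\beta}$ has the following properties.
\begin{itemize}
\item[(a)] Any two variables in a monomial of $\mu$ have indices at least $t$ apart. Hence $\deg\mu<Q^{d-1}Z/(Z-1)$.
\item[(b)] $\mu(\alpha_j)=0$ and $(\partial\mu/\partial x_k)(\alpha_j)=\beta^{Q^k}\delta_{ij}$ for all $j,k$. In particular, $\mu'(\alpha_j)=\beta\delta_{ij}$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $y_j=x_{tj}$ and $(2v+1)t\leq d$. So the indices used by $P$ are at cyclic distance at least $t$, and this persists under cyclic shifts. Summing a geometric series gives (a).

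At $\alpha_j$ with $j\neq i$, both $R_i$ and $R_i^*$ vanish, so $P$ and all its first partial derivatives vanish. At $\alpha_i$, the polynomial $P$ vanishes and its only nonzero first partial derivative is $\partial P/\partial x_0=\beta$. Shifting gives (b), since $dx_k/dx=0$ for $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemma~\ref{lem:mu}, $g_{i,\beta}$ is a polynomial of degree less than $q^mZ/(Z-1)$, and
\[
g_{i,\beta}(\alpha_j)=\delta_{ij}\,\beta\,L'(0)/\Pi'(\alpha_j).
\]
It is $\fq$-linear in $\beta$, so the sums $\sum_ig_{i,\beta_i}$ form a repair space. At a helper $\alpha$, their values lie in $L(K)/\Pi(\alpha)$.
\end{proof}

For a full-length code with $r=\lceil q^mZ/(Z-1)\rceil$, the bound \eqref{eq:GW} shows that this bandwidth is optimal up to a factor $1+O(1/Z)$. For fixed $h$ and $u$ we may let $Z$ grow with $\ell$, so $r_h=(1+o(1))q^m$. Fixing $Z$ instead gives the following.

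\begin{corollary}\label{cor:rate}
Fix $q$, integers $u\geq b\geq1$, and $R<1-q^{-b}$. There is $c>0$ such that, for all large multiples $\ell$ of $u$, a full-length code of rate at most $R$ can repair any $h\leq n^{c/\ln\ln n}$ erasures with $b$ subsymbols from each helper.
\end{corollary}
\begin{proof}
Choose $Z$ with $q^{-b}Z/(Z-1)\leq1-R$, and put $c=1/(5Z)$. Then $2v(h,Z)+1\leq(4/5+o(1))\log_Zn$.
\end{proof}

For $u=b=1$ there is no divisibility condition. The rate threshold is sharp: by \eqref{eq:GW}, above rate $1-q^{-b}$ not even one erasure can be repaired in this way.

\subsection{Binary Repair Without Extra Redundancy}

\begin{theorem}\label{thm:binary}
Let $q=2$ and $r\geq2^{\ell-1}$. If $d=\ell/u\geq4h-2$, then any $h$ erasures can be repaired centrally with at most $n+\ell\,2^{\ell-u}$ bits.
\end{theorem}

\textbf{Construction IV.} Let $T=x_0+\dots+x_{d-1}$ be the trace from $\F$ to $K$. Since $h-1<d$, an affine relabeling puts $I$ inside $\ker T$. Take $\mu=\mu_{i,\beta}$ from Construction~III with $Z=Q^2$. This is possible because $v\leq h-1$. Write
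\[
\mu=x_{d-1}\mu_1+\mu_0=T\mu_1+\mu_2,
\]
where $\mu_0,\mu_1,\mu_2$ do not involve $x_{d-1}$. Set
\[
g_{i,\beta}=\sum_{j=0}^{u-2}T^{2^j-1}\mu^{2^j}+T^{Q/2-1}\mu_2^{Q/2}+\mu_1^{Q/2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Lemma~\ref{lem:mu}(a) with $t=2$ gives $\deg\mu_1<2Q^{d-3}$ and $\deg\mu_0<2Q^{d-2}$. Hence $\deg\mu_2<2Q^{d-2}$ and $\deg\mu<Q^{d-1}+2Q^{d-3}$. Since $\deg T=Q^{d-1}$, every term of $g_{i,\beta}$ has degree less than $Q^d/2\leq r$.

At $\alpha_j$ we have $T=\mu=0$, and so $\mu_2=0$. By Lemma~\ref{lem:mu}(b),
\[
g_{i,\beta}(\alpha_j)=\mu_1(\alpha_j)^{Q/2}=\delta_{ij}\,\beta^{2^{\ell-1}}.
\]
As $g_{i,\beta}$ is additive in $\beta$, the sums $\sum_ig_{i,\beta_i}$ form a repair space.

As functions on $\F$, we have $T^Q=T$. Therefore $(T\mu)^{Q/2}=T\mu_1^{Q/2}+(T\mu_2)^{Q/2}$, and
\[
T\,g_{i,\beta}=\sum_{j=0}^{u-1}(T\mu)^{2^j}=\tr_{K/\F_2}(T\mu)\in\F_2.
\]
So each helper outside $\ker T$ sends one bit. At most $2^{\ell-u}$ helpers lie in $\ker T$, and each sends at most $\ell$ bits.
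\end{proof}

For the full-length code of rate $1/2$, with $h$ fixed and $\ell$ a growing multiple of $4h-2$, the total bandwidth is $(1+o(1))n$ in both models. This matches \eqref{eq:GW}. For two erasures it is asymptotically half the total of about $2n$ in~\cite{DDKM,ZZ,MBW,DXKLM}.

\section{Conclusions}\label{sec:con}

The single-erasure bandwidth is achievable per erasure for all parameters. For $h\geq3$ our guarantee is on the average over the RNs. Whether one such bandwidth suffices for all the erasures together depends on the subfields of $\F$. It does with redundancy $(1+o(1))q^m$ when there is a suitable subfield. Without one, and in the range of Theorem~\ref{thm:lower}, it takes redundancy $(1-O(1/q))hq^m$.

The classification is not complete. Our lower bound concerns $\fq$-linear schemes, excludes $q=2,3$, and for $h\geq3$ needs $q$ large in terms of $h$ and $\ell$. For two erasures, the case in which $\ell/2$ is the only proper divisor of $\ell$ that is at least $b$ remains open. So does the exact optimal total bandwidth at $r=q^m$.

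\begin{thebibliography}{99}
\bibitem{Dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.
\bibitem{TYB} I. Tamo, M. Ye, and A. Barg, ``The repair problem for Reed-Solomon codes: Optimal repair of single and multiple erasures with almost optimal node size,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 5, 2019.
\bibitem{GW} V. Guruswami and M. Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 9, 2017.
\bibitem{DM} H. Dau and O. Milenkovic, ``Optimal repair schemes for some families of full-length Reed-Solomon codes,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{DDKM} H. Dau, I. Duursma, H. M. Kiah, and O. Milenkovic, ``Repairing Reed-Solomon codes with multiple erasures,'' arXiv:1612.01361.
\bibitem{ZZ} Y. Zhang and Z. Zhang, ``An improved cooperative repair scheme for Reed-Solomon codes,'' arXiv:1901.03142.
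\bibitem{DXKLM} H. Dau, D. T. Xinh, H. M. Kiah, T. T. Luong, and O. Milenkovic, ``Repairing Reed-Solomon codes via subspace polynomials,'' arXiv:2007.15253.
\bibitem{XZWZ} J. Xu, Y. Zhang, K. Wang, and Z. Zhang, ``Cooperative repair of Reed-Solomon codes via linearized permutation polynomials,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, no. 7, 2024.
\bibitem{MBW} J. Mardia, B. Bartan, and M. Wootters, ``Repairing multiple failures for scalar MDS codes,'' arXiv:1707.02241.
\bibitem{KKKLW} H. M. Kiah, W. Kim, S. Kruglik, S. Ling, and H. Wang, ``Explicit low-bandwidth evaluation schemes for weighted sums of Reed-Solomon-coded symbols,'' arXiv:2209.03251.
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge University Press, 1997.
\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, ``Weierstrass points and curves over finite fields,'' \emph{Proc. London Math. Soc.}, vol. 52, 1986.
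\bibitem{SW} N. Shutty and M. Wootters, ``Low-bandwidth recovery of linear functions of Reed-Solomon-encoded data,'' arXiv:2107.11847.
\bibitem{KKK} W. Kim, S. Kruglik, and H. M. Kiah, ``Trace repair never loses to classical repair: Exact and explicit helper nodes selection,'' arXiv:2509.06492.
\bibitem{LMP} V. F. Lev, M. E. Muzychuk, and R. Pinchasi, ``Additive bases in abelian groups,'' arXiv:0812.2613.
\bibitem{HQ} H. Hatami and V. de Quehen, ``On the additive bases problem in finite fields,'' arXiv:1607.00563.
\bibitem{Petridis} G. Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' \emph{Combinatorica}, vol. 32, 2012.
\bibitem{Lecouvey} C. Lecouvey, ``Pl\"unnecke and Kneser type theorems for dimension estimates,'' \emph{Combinatorica}, vol. 34, 2014.
\end{thebibliography}

\end{document}
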